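# A Short Proof of the Latency Bounds for Cache-Aided Radio Access Networks with Wireless Fronthaul

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a fog radio access network, $K_T$ cache-equipped edge nodes serve $K_R$ cache-equipped users and fetch missing content over a shared wireless fronthaul. Tao, Gündüz, Xu and Pujol Roig bounded the normalized delivery time of this network under decentralized caching from above and below, and showed that the bounds are within a factor of 12. This paper gives a short proof of all three statements, including the degrees-of-freedom formula that the original proof imports. One alignment criterion handles the access network, one Vandermonde code handles the fronthaul, and one decoding argument gives both terms of the converse. Both bounds come out at least as strong as before. The factor 12 drops to 5, and the scheme is shown to be within a factor of $2-1/K_T$ of optimal.

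## I. Introduction

Caches at user equipments (UEs) allow one coded transmission to serve several requests [1], even when the caches are filled at random [2]. Caches at edge nodes (ENs) enable zero-forcing (ZF) and interference alignment (IA) [3]–[6]. In a fog radio access network (RAN), the ENs can also download content from the cloud [7], spending fronthaul time to save access time.

The authors of [8], following [9], study this tradeoff for a shared wireless fronthaul with random placement at all nodes. Their main results are an achievable normalized delivery time (NDT) [8, Theorem 3], a lower bound [8, Theorem 4], and a multiplicative gap of 12 [8, Corollary 1]. The achievability proof relies on the degrees of freedom (DoF) of the cooperative X-multicast channel, quoted from [6, Lemma 1]. The gap is established by examining seven parameter ranges.

This paper proves these three results in full, using no lemma from [6] or [8]. The separate results of [8] on dedicated fronthaul are not considered. The ingredients and their origins are as follows.

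- **Access network.** The DoF formula and its ZF patterns are due to [6], which builds on [3]. Alignment by monomials with random multipliers goes back to [10] and was applied to multicast in [5]. After ZF, such arguments can require algebraic independence of the effective gains, as in [11]. We avoid this by taking monomials in *all channel coefficients of the UEs outside the multicast group*. Decodability can then be read off from a single coefficient.
- **Fronthaul.** We keep the message splitting of [8], but replace its three transmission methods by one erasure code, a device due to Birk and Kol [12]. The resulting load factor also appears in the centralized scheme of [13].
- **Converse.** We apply the successive decoding argument of [14], [15] to both hops. It matches the fronthaul term exactly, which removes the case analysis from the gap.

Section II sets up the model, Section III treats the access network, and Section IV states the main results. Section V concludes, and the appendices prove the main results.

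**Notations:** We write $[K]=\{1,\dots,K\}$. The submatrix of $\mathbf H$ with rows $A$ and columns $B$ is $\mathbf H_{A,B}$, and an empty determinant equals 1. The polynomial ring in a set of variables $\mathcal X$ is $\mathbb C[\mathcal X]$, or $\mathbb Z[\mathcal X]$ for integer coefficients. Logarithms are binary.

## II. System Model

### A. Network Model

There are $K_T\ge2$ ENs, $K_R\ge2$ UEs, and $N\ge K_R$ independent uniform files of $F$ bits. A macro base station (MBS) holds all files and transmits $x_0$ with power $P^{r_W}$, where $r_W>0$. EN $p$ receives $g_px_0$ plus noise. The ENs transmit a vector $\mathbf x$ with power $P$ each, and UE $q$ receives $(\mathbf{Hx})_q$ plus noise, where $\mathbf H=(h_{q,p})$. All noise is independent $\mathcal{CN}(0,1)$. Every node knows $\mathbf H$, and the MBS and ENs know the $g_p$.

The channel coefficients are independent and have a continuous distribution with finite variance. As in [6], [9], they are drawn afresh in each channel use. Since [8] writes them without a time index, Appendix D also covers constant coefficients.

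### B. Cache Placement

Each EN stores a uniformly random fraction $\mu_T$ of the bits of each file, and each UE a fraction $\mu_R$, all independently. With probability tending to one, the subfile stored at exactly a given set of $m$ UEs and $n$ ENs has $f_{m,n}F+o(F)$ bits, where

$$f_m=\mu_R^m(1-\mu_R)^{K_R-m},\qquad f_{m,n}=f_m\,\mu_T^n(1-\mu_T)^{K_T-n}.$$

We call such a placement *typical*.

### C. Performance Metric

The ENs are half-duplex. Delivery takes $T_F$ fronthaul channel uses followed by $T_A$ access channel uses, and the error probability must vanish as $F\to\infty$ for every demand. The NDT is

$$\tau=\lim_{P\to\infty}\limsup_{F\to\infty}\frac{(T_F+T_A)\log P}{F},$$

and $\tau^*$ is its infimum over delivery schemes.

Broadcasting $\ell F$ bits to all ENs costs NDT $\ell/r_W$. A *per-user DoF* $d$ is achievable in the access network if every UE can decode its messages at total rate $(d-o(1))\log P$. Delivering $\ell F$ bits per UE then costs NDT $\ell/d$.

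## III. Cooperative Transmission in the Access Network

Fix $0\le m\le K_R-1$ and $t\in[K_T]$. In the *cooperative X-multicast channel* [6], there is one message for each set $R$ of $m+1$ UEs and each set $S$ of $t$ ENs. It is known to the ENs in $S$ and wanted by the UEs in $R$. All messages have the same length.

### A. An Alignment Criterion

Treat the entries of $\mathbf H$ as variables. A *beam* is a vector $\mathbf v$ of $K_T$ rational functions of $\mathbf H$, together with a message known to every EN in the support of $\mathbf v$. A UE *wants* the beam if it wants that message. The *gain* of the beam at UE $q$ is $(\mathbf{Hv})_q$.

**Lemma 1.** *Let finitely many beams be partitioned into classes. Assign to each class $c$ a set $\mathcal X_c$ of $\nu$ entries of $\mathbf H$, with the same $\nu\ge0$ for all classes. Suppose that at each UE, each class $c$ is designated as one of two types.*

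- *Aligned: the UE wants no beam of $c$, and all their gains lie in $\mathbb Z[\mathcal X_c]$.*
- *Separable: the unwanted beams of $c$ have gain zero, and the gains of the wanted ones are linearly independent over $\mathbb C[\mathcal X_c]$.*

*If each UE wants $a\ge1$ beams and has $b$ aligned classes, then per-user DoF $a/(a+b)$ is achievable, with equal rates on all beams.*

*Proof.* Let $\mathcal M_c(L)$ be the set of monomials of degree at most $L$ in $\mathcal X_c$. It has $D_L=\binom{L+\nu}{\nu}$ elements. Let $e$ bound the degrees of the aligned gains, and introduce a new variable $\beta_c$ for each class. Split the message of each beam into $D_L$ streams with symbols $u_{\mathbf v,\phi}$, and transmit

$$\mathbf x=\sum_c\beta_c\sum_{\mathbf v\in c}\ \sum_{\phi\in\mathcal M_c(L)}u_{\mathbf v,\phi}\,\phi\,\mathbf v. \tag{1}$$

Apart from noise, UE $q$ receives a linear combination of the $D=aD_L+bD_{L+e}$ functions

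$$\begin{aligned}&\beta_c\,\phi\,(\mathbf{Hv})_q&&(\mathbf v\in c\text{ wanted},\ \phi\in\mathcal M_c(L)),\\ &\beta_c\,\psi&&(c\text{ aligned},\ \psi\in\mathcal M_c(L+e)).\end{aligned}\tag{2}$$

The coefficients of the first group are its wanted symbols. These $D$ functions are linearly independent over $\mathbb C$. Indeed, a relation splits into one relation for each $\beta_c$, and each of these is trivial by separability or by the independence of monomials.

Repeat the symbols over a block of $D$ channel uses. In each use, draw the $\beta_c$ independently from a continuous distribution, as part of the code. The $D\times D$ matrix of values of (2) is almost surely invertible. To see this, note that after fewer than $D$ uses, some nontrivial combination of the functions vanishes at all points drawn so far. Being a nonzero rational function, it almost surely does not vanish at the next point, so each use raises the rank. UE $q$ can therefore solve for its symbols, up to noise.

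To control the power, let the ENs stay silent whenever a precoding coefficient in (1) exceeds a threshold $\Lambda$ in magnitude. A UE erases a block if this happens or if its inverse matrix has norm above $\Lambda$. Each wanted stream then has power of order $P$ and noise variance at most $\Lambda^2$. Its erasure probability is independent of $P$ and tends to zero as $\Lambda\to\infty$. Random Gaussian codes thus give each stream a DoF arbitrarily close to $1/D$ at all UEs that want it. Finally, $aD_L/D\to a/(a+b)$ as $L\to\infty$. ∎

### B. Achievable DoF

Define

$$\delta_{m,t}=1+\frac{K_R-m-t}{(m+1)(K_T-t+1)}$$

and

$$\frac1{d_{m,t}}=\begin{cases}1,&m+t\ge K_R,\\[2pt] 1+\left[\binom{K_R-1}{m}\binom{K_T}{t}t\right]^{-1},&m+t=K_R-1,\\[2pt] \min\left\{\frac{K_R}{m+t},\ \min_{t'\in[t]}\delta_{m,t'}\right\},&m+t\le K_R-2.\end{cases}\tag{3}$$

This is the quantity $d_{m,t}$ of [6], [8], because the ratio appearing there simplifies to

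$$\frac{\binom{K_R-1}{m+1}\binom{K_R-m-2}{t'-1}\binom{K_T}{t'-1}}{\binom{K_R-1}{m}\binom{K_R-m-1}{t'-1}\binom{K_T}{t'}t'}=\delta_{m,t'}-1.$$

**Lemma 2.** *The cooperative X-multicast channel achieves per-user DoF $d_{m,t}$.*

*Proof.* In both constructions below, symmetry gives every pair $(R,S)$ the same number of beams. Its message is split evenly among them.

*1) DoF $1/\delta_{m,t}$ is achievable when $m+t\le K_R$.* Form a class for each triple $(R,Z,C)$, where $Z$ is a set of $t-1$ UEs outside $R$ and $C$ is a set of $t-1$ ENs. Let $\mathcal X_c$ consist of all entries of $\mathbf H$ in rows outside $R$. For each EN $p\notin C$, the class contains one beam, sent by $S=C\cup\{p\}$ and wanted by $R$. It is the vector of last-row cofactors that gives, for every $q$,

$$(\mathbf{Hv})_q=\det\begin{pmatrix}\mathbf H_{Z,C}&\mathbf H_{Z,p}\\ \mathbf H_{q,C}&h_{q,p}\end{pmatrix}.$$

- If $q\in Z$, all gains vanish, so the class is separable.
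- If $q\notin R\cup Z$, the gains involve only rows outside $R$, so the class is aligned.
- If $q\in R$, the variable $h_{q,p}$ is not in $\mathcal X_c$. It occurs in the gain of beam $p$ with coefficient $\det\mathbf H_{Z,C}\ne0$, and in no other gain of the class. Comparing coefficients of $h_{q,p}$ shows that the class is separable.

Each class has $K_T-t+1$ beams, each wanted by $m+1$ UEs, and is aligned at $K_R-m-t$ UEs. By symmetry, $b/a=\delta_{m,t}-1$, and Lemma 1 applies.

*2) The first and third lines of (3).* Splitting each message evenly among the $t'$-subsets of $S$ shows that a DoF achievable for $t'\le t$ is also achievable for $t$. This gives the terms $\delta_{m,t'}$. It also gives the first line, since $\delta_{m,K_R-m}=1$.

For the term $K_R/(m+t)$, split each message evenly among the sets of $m+t$ UEs containing $R$, and serve these sets in turn. Step 1, applied to $m+t$ UEs, gives DoF 1 within each set. Each UE is active for a fraction $(m+t)/K_R$ of the time.

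*3) The second line of (3).* Now the complement $\bar R$ has $t$ elements. For each $(R,S)$ and each $k\in\bar R$, take as a beam the column of $\mathbf H_{\bar R,S}^{-1}$ indexed by $k$, placed on $S$. Group the beams into classes by $k$, with $\mathcal X_c=\emptyset$.

Every beam of class $k$ has gain 1 at UE $k$, so the class is aligned there. At a UE $q\ne k$, the unwanted beams have gain zero. By Cramer's rule, the wanted ones have gains

$$\pm\frac{\det\mathbf H_{(\bar R\setminus\{k\})\cup\{q\},\,S}}{\det\mathbf H_{\bar R,S}}.$$

The denominators are distinct $t\times t$ minors, hence irreducible and pairwise non-proportional. None divides its own numerator, which is nonzero and does not involve row $k$. Each gain therefore has a pole that the others lack, so the gains are linearly independent over $\mathbb C$. Lemma 1 applies with $a=\binom{K_R-1}{m}\binom{K_T}{t}t$ and $b=1$. ∎

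## IV. Cache-Aided RAN with Wireless Fronthaul

### A. Delivery Scheme

Consider the $3\times3$ network, and suppose a UE needs three subfiles $w_1,w_2,w_3$, with $w_p$ cached only at EN $p$. To enable full cooperation, the scheme of [8] broadcasts all three pairwise sums. Two of them, $w_1\oplus w_2$ and $w_2\oplus w_3$, already suffice, because each EN lacks only two subfiles.

In general, raising the cooperation level from $n$ to $j$ leaves each cooperating EN short of a fraction $1-n/j$ of the data. An erasure code of exactly that size serves all of them at once, including when $n=0$.

### B. Main Results

Let

$$\tau_{m,n}(j,\rho)=\binom{K_T}{n}f_{m,n}\left[\binom{K_R}{m+1}\frac{\rho}{r_W}+\binom{K_R-1}{m}\frac1{d_{m,j}}\right],\qquad \alpha=\frac{(1-\mu_T)^{K_T}}{r_W}.$$

With the index $i$ of [8] written as $j-n$, the two bounds of [8] are

$$\tau^W_{upper}=\sum_{m=0}^{K_R-1}\left[\tau_{m,0}(K_T,1)+\sum_{n=1}^{K_T}\min_{n\le j\le K_T}\tau_{m,n}\!\left(j,\min\Big\{1,\frac{j-n}{n+1}\Big\}\right)\right],\tag{4}$$

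$$\tau^W_{lower}=\alpha\max_{l\in[K_R]}l(1-\mu_R)^l+\max_{l\in[K_R]}\frac{l(1-\mu_R)^l}{\min\{l,K_T\}}.\tag{5}$$

The following statements hold for all $K_T,K_R\ge2$, $N\ge K_R$, $\mu_T,\mu_R\in[0,1]$ and $r_W>0$. They are proved in Appendices A, B and C, respectively.

**Theorem 1.** *Under random decentralized caching and half-duplex transmission,*

$$\tau^*\le\sum_{m=0}^{K_R-1}\sum_{n=0}^{K_T}\ \min_{\max\{n,1\}\le j\le K_T}\tau_{m,n}\!\left(j,1-\frac nj\right)\le\tau^W_{upper}.$$

**Theorem 2.** *Let $\sigma_l=\sum_{q=1}^l(1-\mu_R)^q$. In the same setting,*

$$\tau^*\ge\tau_L:=\alpha\,\sigma_{K_R}+\max_{l\in[K_R]}\frac{\sigma_l}{\min\{l,K_T\}}\ge\tau^W_{lower}.$$

**Corollary 1.** *The bounds satisfy $\tau^W_{upper}\le(2-1/K_T)\,\tau_L$ and $\tau^W_{upper}\le5\,\tau^W_{lower}$.*

These statements contain Theorem 3, Theorem 4 and Corollary 1 of [8].

### C. Numerical Example and Comparison

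Take $K_T=K_R=3$ and $\mu_T=\mu_R=1/3$. The lower bound (5) equals $\frac23+\frac{192}{729r_W}$. Theorem 2 and inequality (7) in Appendix C give

$$\frac23+\frac{304}{729\,r_W}\le\tau^*\le\frac{74}{81}+\frac{304}{729\,r_W}.$$

The fronthaul terms coincide, as they do for all parameter values.

## V. Conclusions and Future Directions

The latency bounds of [8] follow from one alignment criterion, one erasure code and one decoding argument. The same proof identifies the minimum fronthaul load and reduces the optimality gap to $2-1/K_T$. It does not determine the exact NDT, which would require a finer analysis of the access network.

## Appendix A: Proof of Theorem 1

Assume a typical placement, and pad subfiles with $o(F)$ zeros to equalize their lengths. Let $W_{q,\Phi,\Psi}$ be the part of the file requested by UE $q$ that is cached exactly at UE set $\Phi$ and EN set $\Psi$. The requests need not be distinct. We treat each pair $(m,n)$ separately.

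For $|R|=m+1$ and $|\Psi|=n$, form the sum

$$W_{R,\Psi}=\bigoplus_{q\in R}W_{q,R\setminus\{q\},\Psi}.$$

The ENs in $\Psi$ know it, and each UE in $R$ can extract its own subfile from it. These sums total $\binom{K_R}{m+1}\binom{K_T}{n}f_{m,n}F$ bits, of which each UE wants $\binom{K_R-1}{m}\binom{K_T}{n}f_{m,n}F$.

Choose $j$ with $\max\{n,1\}\le j\le K_T$, and split each $W_{R,\Psi}$ evenly among the sets $S\supseteq\Psi$ of $j$ ENs. Each pair $(R,S)$ receives $\binom jn$ pieces $w_s$ of equal length. Each EN in $S$ lacks exactly $\binom{j-1}{n}=(1-n/j)\binom jn$ of them.

View the pieces as vectors over a sufficiently large binary extension field, and choose distinct field elements $\theta_s$. For each $(R,S)$, the MBS broadcasts

$$\sum_s\theta_s^{\,k}\,w_s,\qquad 0\le k<\binom{j-1}{n}.$$

Each EN in $S$ subtracts the pieces it knows and solves a square Vandermonde system for the rest. The fronthaul thus carries a fraction $1-n/j$ of the total length of the sums.

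The access network is now a cooperative X-multicast channel with $t=j$. By Lemma 2, the two hops together cost $\tau_{m,n}(j,1-n/j)$. Minimizing over $j$ and summing over $(m,n)$ proves the first inequality.

For the second, take $j=K_T$ when $n=0$. When $n\ge1$, note that $1-n/j\le\min\{1,(j-n)/(n+1)\}$, since either $j=n$ or $j\ge n+1$. ∎

## Appendix B: Proof of Theorem 2

Let UE $q$ request file $q$. Since the error probability averaged over placements vanishes, we may fix typical placements for which it vanishes.

Take $l\in[K_R]$. For each $q\le l$, let $B_q$ be any set of bits of file $q$ cached by none of UEs $1,\dots,q$. Put $B=(B_1,\dots,B_l)$. Let $G$ consist of all other library bits and all channel coefficients, and let $Y_q$ be the sequence received by UE $q$.

The cache of UE $q$ contains no bit of $B_q,\dots,B_l$, so it is determined by $G$ and $B_1,\dots,B_{q-1}$. An observer of $G,Y_1,\dots,Y_l$ can therefore run the decoders of UEs $1,\dots,l$ in order and recover $B$. By Fano's inequality, the number of bits in $B$ satisfies

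$$|B|\le I(B;Y_1,\dots,Y_l\mid G)+o(F).\tag{6}$$

We apply (6) twice. Recall that a Gaussian channel of rank at most $k$ and total power $P'$ carries at most $k\log P'+O(1)$ bits per use.

*1) Access transmission.* Let each $B_q$ contain all admissible bits, so that $|B|=\sigma_lF+o(F)$. The channel from the ENs to the first $l$ UEs has rank at most $\min\{l,K_T\}$. Hence

$$\sigma_lF\le T_A\big(\min\{l,K_T\}\log P+O(1)\big)+o(F).$$

*2) Fronthaul transmission.* Take $l=K_R$, and keep only the admissible bits cached at no EN. Then $|B|=(1-\mu_T)^{K_T}\sigma_{K_R}F+o(F)$. Now $G$ determines all EN caches. Given $G$, the signals $Y_q$ thus depend on $B$ only through the fronthaul channel, which has rank one. By data processing,

$$(1-\mu_T)^{K_T}\sigma_{K_R}F\le T_F\big(r_W\log P+O(1)\big)+o(F).$$

Adding the resulting bounds on $T_A$ and $T_F$ gives $\tau^*\ge\tau_L$. Finally, $\sigma_l\ge l(1-\mu_R)^l$ and $\sigma_l\le\sigma_{K_R}$, so $\tau_L\ge\tau^W_{lower}$. ∎

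## Appendix C: Proof of Corollary 1

We have $1/d_{m,t}\le\delta_{m,1}$ for every $t$. This is immediate in the first and third lines of (3). In the second, it follows from $\binom{K_R-1}{m}\ge m+1$, $t\binom{K_T}{t}\ge K_T$ and $K_R-m-1\ge1$. Moreover,

$$\binom{K_R-1}{m}\delta_{m,1}=\Big(1-\frac1{K_T}\Big)\binom{K_R-1}{m}+\frac1{K_T}\binom{K_R}{m+1}.$$

The binomial theorem and the geometric series give

$$\sum_{n=0}^{K_T}\binom{K_T}{n}f_{m,n}=f_m,\qquad\sum_{m=0}^{K_R-1}\binom{K_R-1}{m}f_m=\sigma_1,\qquad\sum_{m=0}^{K_R-1}\binom{K_R}{m+1}f_m=\sigma_{K_R}.$$

Choosing $j=n$ for all $n\ge1$ in (4) therefore yields

$$\tau^W_{upper}\le\alpha\,\sigma_{K_R}+\Big(1-\frac1{K_T}\Big)\sigma_1+\frac{\sigma_{K_R}}{K_T}.\tag{7}$$

The maximum in $\tau_L$ is at least $\sigma_1$ and at least $\sigma_{K_R}/K_T$. This proves the first claim.

For the second, put $\kappa=\max_{l\in[K_R]}l(1-\mu_R)^l$ and $y=\sum_{q=0}^{K_R-1}(1-\mu_R)^q$. Then $1\le y\le K_R$ and $\mu_Ry\le1$. Bernoulli's inequality with $l=\lceil y/2\rceil$ gives

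$$\kappa\ge l(1-\mu_R)\big(1-(l-1)\mu_R\big)\ge\frac{y(1-\mu_R)}4=\frac{\sigma_{K_R}}4.$$

Since $\tau^W_{lower}\ge\alpha\kappa+\max\{\sigma_1,\kappa/K_T\}$, inequality (7) gives

$$\tau^W_{upper}\le4\alpha\kappa+\sigma_1+\frac{4\kappa}{K_T}\le5\,\tau^W_{lower}.\qquad∎$$

## Appendix D: Constant Channel Coefficients

Time variation was used only to decode from the functions (2) in Lemma 1. For constant coefficients, the standard method of real alignment [16], [17] replaces that step for Lebesgue-almost every $\mathbf H$. It uses the following theorem, which is needed nowhere else in this paper.

*Kleinbock [18, Theorem 1.1].* Let $\gamma_1,\dots,\gamma_k$ be holomorphic on a connected open subset of a complex vector space, with $1,\gamma_1,\dots,\gamma_k$ linearly independent over $\mathbb R$. At almost every point and for every $\omega>(k-1)/2$, only finitely many integer vectors with $(p_1,\dots,p_k)\ne0$ satisfy

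$$\Big|p_0+\sum_{i\ge1}p_i\gamma_i\Big|\le\big(\max_{i\ge1}|p_i|\big)^{-\omega}.$$

We may assume $D\ge2$. Divide the functions (2) by one of them, and apply the theorem with $k=D-1$ and $\omega=(D-2)/2+\epsilon$. At almost every $(\mathbf H,\beta)$, no nontrivial integer combination of (2) vanishes. Hence each such combination with coefficients $O(Q)$ has magnitude at least a positive constant times $Q^{-\omega}$.

Fix such a point, take symbols in $[Q]$, and scale (1) by $Q^{\omega+\epsilon}$. The power is $O(Q^{D+4\epsilon})$. The coefficients of (2) in the received signal are integers of size $O(Q)$, because the aligned gains lie in $\mathbb Z[\mathcal X_c]$. Distinct coefficient vectors therefore give received points at distance $\Omega(Q^\epsilon)$, and the symbol error probability vanishes as $Q\to\infty$.

By Fano's inequality, random outer codes carry $(1-o(1))\log Q$ bits per channel use on each stream. Each stream thus has DoF arbitrarily close to $1/D$, as before, and all results above remain valid. ∎
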